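# Short proofs of the weighted Erdős inequality and of the asymptotics for Erdős sums of almost primes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kucheriaviy proved a weighted form of Erdős's inequality for primitive sets, and asymptotic formulas for $\sum_{\Omega(n)=k} z^k/(n(\log n)^z)$ with $0<z\le2$. We give short, self-contained proofs of both theorems at full strength. The inequality says that certain disjoint events have total probability at most one. The asymptotic formulas are read off from the residues of one explicit function at three poles.

## 1. The theorems

Throughout, $p$ is a prime, $v_p(n)$ is the exponent of $p$ in $n$, and $\Omega(n)=\sum_p v_p(n)$. A set of integers greater than $1$ is *primitive* if none of its elements divides another.

Let $\preceq$ be any linear order on the primes. For $a>1$, let $P'(a)$ be the $\preceq$-largest prime factor of $a$, and put
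$$L_a=\{am:\ P'(a)\preceq p\text{ for every }p\mid m\}.$$
A set $A\subset\mathbb Z_{>1}$ is *$L$-primitive* if $b\notin L_a$ for all distinct $a,b\in A$. Primitive sets are $L$-primitive for every order.

We prove the two principal theorems of [K]. The first is the inequality in that paper's title.

**Theorem A** ([K, Theorem 1]). *Let $A$ be $L$-primitive with respect to $\preceq$. Let $g$ be completely multiplicative, with $0\le g(p)\le1$ for all $p$. Then*
$$\sum_{a\in A}g(a)\prod_{p\prec P'(a)}(1-g(p))\le1 .$$

The products may be infinite. If one admits $a=1$, with $L_1=\mathbb N$ and an empty product, the only extra case is $A=\{1\}$, which is trivial.

For the second theorem, let $\gamma$ be Euler's constant and put
$$f_z(A)=\sum_{a\in A}\frac{z^{\Omega(a)}}{a(\log a)^z},\qquad \gamma_k(z)=f_z(\{n:\Omega(n)=k\}),$$
$$G(z)=\frac1{\Gamma(1+z)}\prod_p\frac{(1-1/p)^z}{1-z/p},\qquad d_w=2^{-w}\prod_{p>2}\frac{(1-1/p)^w}{1-w/p}.$$

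**Theorem B** (a slightly sharper form of [K, Theorem 2]). *Let $k\ge1$ and $0<\varepsilon<1$, and write $\Delta=(z/2)^kk^{2-z}$.*

*(a) For $0<z\le1-\varepsilon$,*
$$\gamma_k(z)=G(z)+\Big(\frac z{z+1}\Big)^k\frac{2d_{z+1}}{\Gamma(z)(1-z)}\Big(\gamma-\frac{z\log2}{1-z}-\sum_{p>2}\frac{z\log p}{(p-1)(p-z-1)}\Big)+O_\varepsilon(\Delta).$$

*(b)* $\displaystyle\gamma_k(1)=1-2^{-k}\,\frac{d_2\log2}{4}\,\big(k^2-4k\log k+O(k)\big).$

*(c) For $1+\varepsilon\le z\le2-\varepsilon$, we have $\gamma_k(z)=G(z)+O_\varepsilon(\Delta)$.*

*(d)* $\displaystyle\gamma_k(2)=\frac{d_2}2\big(k-2\log k+O(1)\big).$

*(e) Uniformly for $0<z\le2-\varepsilon$, we have $\gamma_k(z)=G(z)+O_\varepsilon\big((1-\varepsilon/2)^kk^\varepsilon\big)$.*

### Previous work

Theorem A goes back to Erdős [E], who treated primitive sets with $g(n)=1/n$ and the usual order by adding the densities of disjoint sets of multiples. Lichtman [L2] introduced $L$-primitive sets. Alexeev et al. [A+] interpret the classical argument through their "Mertens chain", and obtain sharp bounds for $f_1(A)$ from other Markov chains. Kucheriaviy's proof of the general inequality reduces to finite $A$, changes the order, perturbs and truncates $g$, and then applies Möbius inversion.

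For Theorem B, Lichtman [L1] proved that $\gamma_k(1)=1+O_\delta(k^{-1/2+\delta})$. Gorodetsky, Lichtman and Wong [GLW] found the $k^2$ term in (b), with error $O(k\log(k+1))$ inside the bracket. Kucheriaviy [K] proved (a)–(e), with $z\ge\varepsilon$ in (a), with $O(k\sqrt{\log k})$ in (b), and with $O(\sqrt{\log k})$ in (d). Recently Padhi [P] studied the remainder at $z=1$ explicitly, using interval arithmetic, to prove that $\gamma_k(1)$ increases for $k\ge6$.

The only earlier proof of (a)–(e) that I know is the one in [K]. It splits the sum according to $j=v_2(n)$ and continues the functions $\int_1^2 2^{-js}(s-1)^{z-w-1}ds$ meromorphically in $w$. Three lemmas bound these functions and their contour integrals. A contour is then chosen for each $j$, near a saddle point in the critical range, and the results are summed over $j$. The case $z<1$ needs a second pass through this analysis.

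### What is new

For Theorem A, we run Erdős's disjointness argument in a product probability space. This removes all the reductions and the Möbius inversion. Modelling prime exponents by independent geometric variables is classical in probabilistic number theory.

The larger simplification concerns Theorem B. We keep the starting point of [GLW] and [K]: an integral representation, a regularized Euler product, and a Taylor expansion at $s=1$. The new step is to **cut the integral at $s=1+1/k$ and linearize the whole regularized product, including the factor at $2$**. The total error is at most a constant times $k^2$ times the single term $n=2^k$, and the remaining integral is elementary.

No auxiliary special functions, saddle-point estimates or $j$-dependent contours are needed. The argument also removes the factors $\sqrt{\log k}$ from the errors in [K]. The only facts about primes that it uses are the Euler product and the expansion $u\zeta(1+u)=1+\gamma u+\cdots$ of the entire function $u\zeta(1+u)$.

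## 2. Proof of Theorem A

Let $X_p\in\{0,1,\dots,\infty\}$ be independent random variables with $\Pr(X_p\ge j)=g(p)^j$ for $j\ge1$. For $a\in A$, with $q=P'(a)$, let $E_a$ be the event
$$X_p=v_p(a)\ \text{ for all }p\prec q,\qquad X_q\ge v_q(a).$$
By independence, $\Pr(E_a)=g(a)\prod_{p\prec q}(1-g(p))$. So it suffices to show that these events are disjoint.

Suppose that $E_a$ and $E_b$ both occur. By symmetry, assume that either $q\prec P'(b)$, or $q=P'(b)$ and $v_q(a)\le v_q(b)$. In the first case we also have $v_q(a)\le X_q=v_q(b)$. In both cases $v_p(a)=X_p=v_p(b)$ for $p\prec q$. Hence $b\in L_a$, and so $a=b$. ∎

**Corollary** ([K]). *If $A$ is primitive and $0<z<2$, then $f_z(A)\ll1/(2-z)$, with an absolute implied constant.*

*Proof.* Apply Theorem A with the usual order and $g(p)=z/p$. Mertens's estimate $\sum_{p\le a}1/p=\log\log a+O(1)$ gives
$$\prod_{p<P'(a)}\Big(1-\frac zp\Big)\ge\Big(1-\frac z2\Big)\prod_{2<p\le a}\Big(1-\frac zp\Big)\gg\frac{2-z}{(\log a)^z}.\qquad∎$$

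## 3. Proof of Theorem B

Let $0<z\le2$, so that $1/\Gamma(z)=z/\Gamma(1+z)\ll z$. Implied constants are absolute unless a dependence is shown. We write $[w^k]$ for the $k$th Taylor coefficient at $w=0$.

### Step 1. The generating function

For $u>0$ put $S_k(u)=\sum_{\Omega(n)=k}n^{-1-u}$. Since $\int_0^\infty n^{-u}u^{z-1}du=\Gamma(z)(\log n)^{-z}$,
$$\gamma_k(z)=\frac{z^k}{\Gamma(z)}\int_0^\infty S_k(u)\,u^{z-1}\,du. \tag{1}$$
For $|w|\le1$, the Euler product gives $\sum_{k\ge0}S_k(u)w^k=u^{-w}K(u,w)$, where
$$K(u,w)=\big(u\zeta(1+u)\big)^w\prod_p\frac{(1-p^{-1-u})^w}{1-wp^{-1-u}}.$$

The function $H(u,w)=(1-2^{-1-u}w)K(u,w)$ is holomorphic on a neighbourhood of $[0,1]\times\{|w|<3\}$ in $\mathbb C^2$. Indeed, $u\zeta(1+u)$ is positive on $[0,1]$, the denominators with $p>2$ do not vanish there, and the $p$th factor is $1+O(p^{-3/2})$ locally uniformly.

Put $K_0(w)=K(0,w)$ and $K_1(w)=\partial_uK(0,w)$. Substitution and logarithmic differentiation give
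$$K_0(w)=\frac{2d_w}{2-w},\qquad K_1(w)=wK_0(w)\Big(\gamma-\sum_p\frac{(w-1)\log p}{(p-1)(p-w)}\Big). \tag{2}$$
In $|w|<3$, both are holomorphic except at $w=2$.

Write $H=\sum h_i(u)w^i$ and $K=\sum c_i(u)w^i$. For $0\le u\le1$ and $m=0,1,2$, Cauchy's inequality for $\partial_u^mH$ on $|w|=5/2$ gives $h_i^{(m)}(u)\ll(2/5)^i$. Since $c_i(u)=\sum_{j=0}^i2^{-j(1+u)}h_{i-j}(u)$, we get $c_i^{(m)}(u)\ll(i+1)^m2^{-i}$. By Taylor's theorem, for $i\le k$ and $0\le u\le1$,
$$c_i(u)\ll2^{-i},\qquad c_i(u)-c_i(0)-uc_i'(0)\ll k^2u^2\,2^{-i}. \tag{3}$$

### Step 2. One formula for all $z$

If $0<u\le1$ and $|b_i|\le C2^{-i}$ for $i\le k$, then
$$\Big|[w^k]\,u^{-w}\sum_ib_iw^i\Big|\le C\sum_{l=0}^k2^{l-k}\frac{(\log(1/u))^l}{l!}\le C\,2^{-k}u^{-2}.$$
Applying this to the two bounds in (3) gives, for $0<u\le1$,
$$S_k(u)\ll2^{-k}u^{-2},\qquad S_k(u)=[w^k]\,u^{-w}\big(K_0(w)+uK_1(w)\big)+O(k^22^{-k}).$$

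We use the second estimate when $u\le1/k$, where $2^{-ku}\ge1/2$. When $u>1/k$, we use the fact that $\Omega(n)=k$ implies $n\ge2^k$. Together with the first estimate, this gives
$$S_k(u)\le2^{-k(u-1/k)}S_k(1/k)\ll k^22^{-k(1+u)}.$$
Therefore, for every $u>0$,
$$S_k(u)=\mathbf 1_{u\le1/k}\,[w^k]\,u^{-w}\big(K_0(w)+uK_1(w)\big)+O\big(k^22^{-k(1+u)}\big).$$

Insert this in (1). The error contributes $\ll k^2(z/2)^k(k\log2)^{-z}\ll\Delta$. For the main term, use
$$\int_0^{1/k}u^{\alpha-w-1}du=\frac{k^{w-\alpha}}{\alpha-w}\qquad(|w|<\alpha)$$
with $\alpha=z$ and $\alpha=z+1$. This integral converges locally uniformly in $w$, so it commutes with $[w^k]$. We obtain, uniformly for $0<z\le2$,
$$\boxed{\ \gamma_k(z)=\frac{z^k}{\Gamma(z)}\,[w^k]M(w)+O(\Delta),\qquad M(w)=\frac{k^{w-z}K_0(w)}{z-w}+\frac{k^{w-z-1}K_1(w)}{z+1-w}.\ } \tag{4}$$

### Step 3. Three residues

The poles of $M$ in $|w|<3$ lie in the set $\{z,z+1,2\}$. Define the contribution of a pole $\alpha$ to be
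$$T(\alpha)=-\frac{z^k}{\Gamma(z)}\operatorname*{Res}_{w=\alpha}\frac{M(w)}{w^{k+1}}.$$
If $0<R<3$ and no pole lies on $|w|=R$, then (4) and the residue theorem give
$$\gamma_k(z)=\sum_{\text{poles }\alpha<R}T(\alpha)+O\Big(\Delta+z\,(z/R)^k\max_{|w|=R}|M(w)|\Big). \tag{5}$$
Take $R=2.8$ if $z\le1.5$, and $R=2.2$ otherwise. The circle is at distance at least $0.2$ from $z$, $z+1$ and $2$, so $M\ll k^3$ on it. Since $k^3R^{-k}\ll2^{-k}$, the error in (5) is $O(\Delta)$.

**The pole at $z$, for $z\ne2$.** Here $T(z)=K_0(z)/(z\Gamma(z))=G(z)$. Note that $G(1)=1$.

**The pole at $z+1$, for $z\ne1$.** It lies inside the circle only if $z\le1.5$, and then
$$T(z+1)=\Big(\frac z{z+1}\Big)^k\frac{K_1(z+1)}{(z+1)\Gamma(z)}.$$
For $z<1$, this is exactly the second term in (a), by (2). For $1+\varepsilon\le z\le1.5$, it is $O_\varepsilon(\Delta)$.

**The pole at $2$.** Substituting $w=2-2x$ gives
$$T(2)=\frac{\Delta}{\Gamma(z)}\operatorname*{Res}_{x=0}\big(Q(x)N(x)\big),$$
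where
$$Q(x)=k^{-2x}(1-x)^{-k-1}=1+(k+1-2\log k)\,x+\tfrac12\big(k^2-4k\log k+O(k)\big)\,x^2+\cdots,$$
$$N(x)=\frac{K_0(2-2x)}{z-2+2x}+\frac1k\cdot\frac{K_1(2-2x)}{z-1+2x}.$$
By (2), the Laurent series of $K_0(2-2x)$ begins with $d_2x^{-1}$, and that of $K_1(2-2x)$ begins with $-d_2(\log2)x^{-2}$. Neither series depends on $k$ or $z$. This gives the following table, in which the $O$-terms denote coefficients.

| Case | Principal part of $N$ | Residue of $QN$ |
|---|---|---|
| $z$ at distance $\ge\varepsilon$ from $1$ and $2$ | $O_\varepsilon(1/k)\,x^{-2}+O_\varepsilon(1)\,x^{-1}$ | $O_\varepsilon(1)$ |
| $z=1$ | $-\frac{d_2\log2}{2k}\,x^{-3}+O(1/k)\,x^{-2}+O(1)\,x^{-1}$ | $-\frac{d_2\log2}4(k-4\log k)+O(1)$ |
| $z=2$ | $\big(\frac{d_2}2+O(1/k)\big)x^{-2}+O(1)\,x^{-1}$ | $\frac{d_2}2(k-2\log k)+O(1)$ |

Now add the contributions in (5). The first row proves (a) and (c). The second, where $\Delta=k2^{-k}$, proves (b). The third, where $\Delta=1$, proves (d).

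### Step 4. The uniform estimate (e)

Fix $\theta$ and $z_1$, depending only on $\varepsilon$, with $1<z_1<2\theta<2-\varepsilon$.

Suppose first that $z_1\le z\le2-\varepsilon$. Part (c), with $\min(\varepsilon,z_1-1)$ in place of $\varepsilon$, gives $\gamma_k(z)=G(z)+O_\varepsilon(\Delta)$. Since $\partial_z\log\Delta=k/z-\log k>0$, we have $\Delta\le(1-\varepsilon/2)^kk^\varepsilon$, as required.

Now suppose that $0<z\le z_1$, and use (5) with $R=z/\theta$. Then
$$R\le z_1/\theta<2,\qquad R-z\gg_\varepsilon z,\qquad z+1-R\ge z_1+1-z_1/\theta>z_1-1.$$
So the circle encloses only the pole $z$, and $M\ll_\varepsilon k^2/z$ on it. Also $\Delta\le k^2\theta^k$. Hence
$$\gamma_k(z)-G(z)\ll_\varepsilon k^2\theta^k\ll_\varepsilon(1-\varepsilon/2)^k.$$
This proves (e), and completes the proof of Theorem B. ∎
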